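\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\II}{\mathrm{II}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Contact geometry of Monge-Amp\`ere equations with degenerate symbol: Goursat type, cylinders and Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Alekseevsky, Alonso-Blanco, Manno and Pugliese characterized the Monge-Amp\`ere equations (MAEs) of Goursat type, $\det\|p_{ij}-b_{ij}\|=0$, by two conditions: the symbol is a product of two linear factors, and these factors fill two $n$-dimensional linear spaces. We show that for hyperbolic MAEs it is essentially enough to assume that the symbol is degenerate. A hyperbolic MAE in $n$ variables whose symbol has rank $k<n$ is either of Goursat type or, at each point, a cylinder over a nondegenerate MAE in $k$ variables. This alternative fails for every other indefinite signature. Without any assumption on the signature, we classify the MAEs of rank at most $4$; the only further equations are Pfaffians. We also describe locally all second order PDEs whose symbol is a product of two distinct factors, and single out the Goursat ones among them by a dimension count.
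\end{abstract}

\medskip
\noindent\textbf{MSC Classification:} 53D10, 35A30, 35J96, 14M15

\tableofcontents

\section{Introduction}

\subsection{Characteristics, MAEs of Goursat type and the converse problem}

The characteristics of a scalar $2^{nd}$ order PDE
$$
F(x^i,z,p_i,p_{ij})=0,\qquad i,j=1,\dots,n,
$$
are governed by its symbol $\sum_{i\le j}F_{p_{ij}}\zeta_i\zeta_j$. In contact terms, the equation is a hypersurface $\mathcal E$ in the bundle of Lagrangian planes of a contact manifold $(M,\mathcal C)$ of dimension $2n+1$. Its fibre $\mathcal E_m$ is a hypersurface of the Lagrangian Grassmannian $\mathcal L(\mathcal C_m)$. The symbol at $L\in\mathcal E_m$ is an element $g\in S^2L$, defined up to a factor and called the \emph{conformal metric}. We call the image $W_L\subset L$ of $g:L^*\to L$ the \emph{support} of the metric.

A \emph{general MAE} consists of the Lagrangian planes on which a given $n$-form $\Omega$ vanishes \cite{KLR}. Equivalently, $F$ is a linear combination of the minors, of all orders, of $P=\|p_{ij}\|$. These are the completely exceptional equations of Boillat \cite{Boillat,GMM1}. A smaller class goes back to Goursat \cite{Goursat}:
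\begin{equation}\label{eq.goursat}
\det(P-B)=0,\qquad B=\|b_{ij}(x,z,p)\|.
\end{equation}

\smallskip\noindent
Alekseevsky, Alonso-Blanco, Manno and Pugliese \cite{AAMP} identified \eqref{eq.goursat} with the set $\mathcal E_{\mathcal D}$ of Lagrangian planes meeting an $n$-dimensional subdistribution $\mathcal D\subset\mathcal C$. They showed that its metric is $(L\cap\mathcal D)\vee(L\cap\mathcal D^\perp)$. Their main criterion \cite[\S5.4]{AAMP} is a converse: a PDE is locally of Goursat type provided that
\begin{itemize}
\item[(a)] its metric is decomposable, $g=\ell\vee\ell'$;
\item[(b)] along each fibre, the lines $\ell$ and $\ell'$ fill two $n$-dimensional linear spaces.
\end{itemize}
Condition (b) supplies $\mathcal D$ in advance. One would like to know whether it can be dropped, and then how far (a) can be weakened.

\smallskip\noindent
The closest later results known to us are the following. For $n=3$ there are only four complex types of fibres of MAEs, and their symbols and characteristic cones are analysed in \cite{GMMS}. Replacing $\mathcal D$ by a nonlinear cone gives the Lagrangian Chow transforms of \cite{AGMM}; the survey \cite{GMM2} notes that the equations which can be recovered in this way have not been completely explored. In ordinary Grassmannians, hypersurfaces with conormal vectors of rank one were described by Gelfand, Kapranov and Zelevinsky \cite{GKZ}, and those of higher rank by Pratt \cite{Pratt}. Multidimensional MAEs with degenerate symbol, some of them written as Pfaffians, occur in the theory of heavenly equations \cite{DF,KS}. We know of no classification of MAEs with degenerate symbol for arbitrary $n$.

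\subsection{Main results and description of the paper}

The \emph{rank} of a fibre of a MAE is the largest rank of its metric. The fibre is \emph{hyperbolic} if, on some non-empty open set of regular points, $g$ or $-g$ has exactly one positive eigenvalue; zero eigenvalues are allowed. It is a \emph{cylinder over $r$ variables} if, in the chart given by some symplectic basis $\{e_i,e^i\}$, the polynomial $F$ involves only the $p_{ab}$ with $a,b\le r$. The space $\langle e^{r+1},\dots,e^n\rangle$ is then its \emph{vertex}.

For hyperbolic MAEs, (b) can be dropped and (a) can be replaced by $\det g=0$, apart from the obvious exception of cylinders.

\begin{theorem}\label{th.A}
Let $\mathcal E$ be a MAE in $n$ independent variables whose fibres are hyperbolic and have the same rank $k<n$.
\begin{enumerate}
\item If $k\le2$, then, locally on $M$, $\mathcal E=\mathcal E_{\mathcal D}$ for an $n$-dimensional subdistribution $\mathcal D\subset\mathcal C$.
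\item If $k\ge3$, there is a unique $(n-k)$-dimensional isotropic subdistribution $\mathcal U\subset\mathcal C$ such that each $\mathcal E_m$ is a cylinder over $k$ variables with vertex $\mathcal U_m$.
\end{enumerate}
In particular, if the supports $W_L$ at the points of rank $k$ of $\mathcal E_m$ span $\mathcal C_m$, then $n=2r$ and, in a suitable symplectic basis, $\mathcal E_m$ is given by $\det\|p_{i,r+j}\|_{i,j\le r}=0$.
\end{theorem}
The hypotheses are sharp. For each signature $(p,q)$ with $p,q\ge2$ and each $n>p+q$ the alternative fails (Example \ref{ex.signature}). It also fails, for every $2\le k<n$, if $\mathcal E$ is not a MAE (Example \ref{ex.nonMA}). The next two theorems describe what happens, in low rank, when either hypothesis is removed.

\begin{theorem}\label{th.B}
Let $\E$ be a fibre of a MAE in any number of variables, of rank $k$ and any signature.
\begin{enumerate}
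\item $k\le2$ iff, in some chart, $\E$ is given by \eqref{eq.goursat} with $B$ real or Hermitian.
\item If $k=3$, then $\E$ is a cylinder over $3$ variables.
\item $k\le4$ iff $\E$ is a cylinder over at most $4$ variables or, in some chart, is given by
\begin{equation}\label{eq.pf}
\Pf\begin{pmatrix}A&P-B\\-(P-B)^T&C\end{pmatrix}=0,\qquad A^T=-A,\quad C^T=-C,
\end{equation}
with constant complex matrices $A,B,C$. These can be taken real if $k=4$ and the signature $(2,2)$ occurs.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th.C}
Let $\mathcal E$ be any $2^{nd}$ order PDE with metric $\ell\vee\ell'$, where $\ell\ne\ell'$. Locally, each fibre $\mathcal E_m$ consists of the Lagrangian planes containing $\ell+\ell'$, with $(\ell,\ell')$ running over a Legendrian submanifold of $\mathbb PT^*\mathbb P\mathcal C_m$. Moreover, the following conditions are locally equivalent:
\begin{enumerate}
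\item $\mathcal E$ is of Goursat type;
\item $\mathcal E$ is a MAE;
\item every line of $\mathcal L(\mathcal C_m)$ tangent to $\mathcal E_m$ has contact of order at least $2$ with it;
\item both maps $\ell,\ell':\mathcal E_m\to\mathbb P\mathcal C_m$ have rank at most $n-1$;
\item along each fibre, $\ell$ stays in an $n$-dimensional linear space.
\end{enumerate}
\end{theorem}
Thus in (b) only the dimensions matter, and linearity follows. We do not classify the non-hyperbolic MAEs of rank $k\ge5$. For them we prove only a criterion, valid in every signature, for being a cylinder over $k$ variables (Theorem \ref{th.cyl}).

\smallskip\noindent
As in \cite{AAMP}, we first work in a single Lagrangian Grassmannian and pass to PDEs at the end.
\begin{itemize}
\item Section \ref{sec.prelim} collects the facts we need about hypersurfaces and hyperplane sections.
\item Section \ref{sec.dec} treats decomposable metrics. Its first result is a Lagrangian counterpart of the theorem of \cite{GKZ}.
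\item Section \ref{sec.deg} studies the metric along a characteristic line. There it forms a singular pencil, and in the hyperbolic case this forces a cylinder.
\item Section \ref{sec.four} treats rank $4$.
\item Section \ref{sec.pde} contains the proofs of the three theorems above, and the examples.
\end{itemize}

\medskip\noindent\textbf{\large Notations and conventions:}

\smallskip\noindent
Throughout, $n\ge2$. We write $v\vee w=\frac12(v\otimes w+w\otimes v)$ and $\zeta^2=\zeta\otimes\zeta$. Linear spans are denoted by $\langle\ \rangle$, annihilators by $N^0$ and symplectic orthogonals by $N^\perp$. The ground field is $\mathbb R$ or $\mathbb C$; over $\mathbb C$, smooth means holomorphic.

\section{Hypersurfaces of the Lagrangian Grassmannian $\mathcal L(V)$}\label{sec.prelim}

\subsection{Charts, prolongations and the conformal metric}

Let $(V,\omega)$ be a symplectic space of dimension $2n$. A basis with $\omega(e_i,e^j)=\delta_i^j$ and with $L_0=\langle e_i\rangle$, $L_\infty=\langle e^i\rangle\simeq L_0^*$ Lagrangian defines the chart
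$$
S^2L_0^*\ni P\longmapsto L_P=\{v+Pv\mid v\in L_0\}.
$$
We identify $L_P$ with $L_0$, and both $L_P^*$ and $V/L_P$ with $L_0^*$. If $x(t)\in L_{P(t)}$, then
\begin{equation}\label{eq.dot}
\dot x\equiv\dot Px \pmod{L_P},\qquad \omega(y,\dot x)=\dot P(x,y)\quad\text{for }y\in L_P .
\end{equation}
For an isotropic subspace $N$, the \emph{prolongation} $N^{(1)}$ is the set of Lagrangian planes containing $N$. In a chart it is an affine space directed by $S^2N^0=\{Q\mid QN=0\}$, so its dimension is $\binom{n-\dim N+1}{2}$. If $N=\Ker\zeta$ is a hyperplane of $L_P$, then $N^{(1)}$ is the \emph{line} $P+t\zeta^2$. It is a straight line in the Pl\"ucker embedding.

The metric of a hypersurface $\E=\{F=0\}$ is defined by $dF_P(Q)=\tr(gQ)$, that is, $g(\xi,\eta)=dF(\xi\vee\eta)$. A point is \emph{regular} if $g\ne0$ there. We have $\Ker g=W_L^0$. The prolongation $N^{(1)}$ is tangent to $\E$ at $L$ iff $g$ vanishes on $N^0$. In particular, the line $P+t\zeta^2$ is tangent iff $\zeta$ is \emph{characteristic}, i.e.\ $g(\zeta,\zeta)=0$.

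For an $n$-plane $D\subset V$, put $\E_D=\{L\mid L\cap D\ne0\}$. If $D=\{v+Bv\}$, this is $\det(P-B)=0$, and $D^\perp=\{v+B^Tv\}$. By \cite[\S3.3]{AAMP}, $\E_D$ is regular exactly where $\dim(L\cap D)=1$, and there $g=(L\cap D)\vee(L\cap D^\perp)$.

\subsection{Hyperplane sections $\E_\Omega$ and their rank}

Let $\Omega\in\Lambda^nV^*$ be a form which does not vanish on all Lagrangian planes. The \emph{hyperplane section} $\E_\Omega=\{L\mid\Omega|_L=0\}$ is given in each chart by
$$
F(P)=\Omega(e_1+Pe_1,\dots,e_n+Pe_n).
$$
This is a linear combination of minors, so it is affine along lines:
\begin{equation}\label{eq.affine}
\partial_{\zeta^2}\partial_{\zeta^2}F=0\quad\text{for all }\zeta .
\end{equation}
Property \eqref{eq.affine} passes to the homogeneous components of $F$ and to its partial derivatives.

\begin{lemma}\label{lem.irr}
A non-constant polynomial satisfying \eqref{eq.affine} is irreducible over $\mathbb C$.
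\end{lemma}
\begin{proof}
Let $F=GH$. On a generic line $P+t\zeta^2$, one of the factors is constant. Hence $\partial_{\zeta^2}G\cdot\partial_{\zeta^2}H=0$ as a polynomial in $(P,\zeta)$, and one of these two derivatives vanishes identically. Since the $\zeta^2$ span $S^2L_0^*$, either $G$ or $H$ is constant.
\end{proof}

\noindent
So the complex hypersurface $\E_\Omega$ is irreducible, and every non-empty open set of its regular points, real or complex, is Zariski dense in it. It follows that the rank $k$ is attained on every such set and is not changed by complexification. It also follows that two hyperplane sections sharing such a set have proportional equations. We denote by $\E^\circ$ the set of points where $g$ has rank $k$.

\begin{lemma}\label{lem.vertex}
If $\E_\Omega$ has rank $k\ge2$ and is a cylinder over $k$ variables, then its vertex is $\big(\sum_{L\in\E^\circ}W_L\big)^\perp$.
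\end{lemma}
\begin{proof}
Put $W=\langle e_1,\dots,e_k\rangle$. At the points of $\E^\circ$ in the given chart, $W_{L_P}=\{v+Pv\mid v\in W\}$. So the span of the supports is contained in $W\oplus L_\infty$, and it contains the derivatives $Qv$ for $Q\in T_P\E$ and $v\in W$. These derivatives span $L_\infty$. Otherwise there would be $w\ne0$ such that $v\vee w\in\langle g\rangle$ for all $v\in W$, which is impossible for $k\ge2$. Hence the span is $W\oplus L_\infty$, whose orthogonal is the vertex.
\end{proof}

\section{Hypersurfaces with decomposable conformal metric}\label{sec.dec}

In the first two subsections $\E$ is an arbitrary smooth hypersurface with $g=v\vee w$, where $v$ and $w$ are independent. We write $x=v+Pv$, $y=w+Pw$, $\ell=\langle x\rangle$ and $\ell'=\langle y\rangle$.

\subsection{Reconstruction of $\E$ from the lines $\ell$ and $\ell'$}

Via $\ell'\mapsto\ell'^\perp$, the manifold of pairs of $\omega$-orthogonal lines is $\mathbb PT^*\mathbb PV$. It has dimension $4n-3$, and its contact structure is $\omega(y,dx)=0$. For a Legendrian submanifold $\Lambda$ on which $\ell\ne\ell'$, put
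$$
I_\Lambda=\{(\ell,\ell',L)\mid(\ell,\ell')\in\Lambda,\ L\supset\ell+\ell'\}.
$$
Its dimension is $2n-2+\binom{n-1}2=\dim\mathcal L(V)-1$.

\begin{theorem}\label{th.leg}
Locally, $L\mapsto(\ell,\ell')$ is a submersion of $\E$ onto a Legendrian submanifold $\Lambda$, and $\E$ is the projection of an open subset of $I_\Lambda$. Conversely, for any $\Lambda$, wherever $I_\Lambda\to\mathcal L(V)$ is an immersion its image is a hypersurface with metric $\ell\vee\ell'$.
\end{theorem}
\begin{proof}
By \eqref{eq.dot}, on $\E$ we have $\omega(y,dx)=dP(v,w)=dF=0$. So the map is tangent to the contact distribution and has rank at most $2n-2$. Again by \eqref{eq.dot}, the kernel of its differential lies in $S^2(\ell+\ell')^0$, so the rank is at least $2n-2$. The image is therefore locally Legendrian. The immersion $L\mapsto(\ell,\ell',L)$ of $\E$ into $I_\Lambda$ is open, since the dimensions agree.

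Conversely, on $I_\Lambda$ we have $dP(v,w)=\omega(y,dx)=0$, so $v\vee w$ is conormal to the image.
\end{proof}

\subsection{Description of $\E_D$ in terms of its characteristics}

\begin{lemma}\label{lem.oneside}
The differential of $\ell:\E\to\mathbb PV$ has rank at least $n-1$. The following are equivalent at a point: the rank is $n-1$; the kernel is $S^2\ell^0$; $d^2F(\zeta^2,\zeta^2)=0$ for all $\zeta\in\ell^0$.
\end{lemma}
\begin{proof}
By \eqref{eq.dot} the kernel lies in $S^2\ell^0$, which has codimension $n-1$ in $T_L\E$. This proves the inequality and the first equivalence.

Centre the chart at $L$, and let $Q,Q'\in S^2\ell^0$. Differentiating $g=v\vee w$ along $Q$ gives
$$
d^2F(Q,Q')=Q'(\partial_Qv,w).
$$
This depends on $Q'$ only through $Q'w$, which is an arbitrary element of $\ell^0$. By symmetry, $d^2F(Q,Q')=h(Qw,Q'w)$ for a symmetric form $h$ on $\ell^0$. Since $d^2F(\zeta^2,\zeta^2)=\zeta(w)^2h(\zeta,\zeta)$, the third condition is equivalent to $h=0$. This in turn says that $\partial_Qx=\partial_Qv$ lies in $\ell$ for all $Q\in S^2\ell^0$.
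\end{proof}

\begin{theorem}\label{th.dec}
The following conditions are locally equivalent:
\begin{enumerate}
\item $\E=\E_D$ for some $n$-plane $D$;
\item $\E$ is a hyperplane section;
\item $d^2F(\zeta^2,\zeta^2)=0$ at each point of $\E$, for each characteristic $\zeta$;
\item both maps $\ell$ and $\ell'$ have rank at most $n-1$;
\item $\ell$ stays in a fixed $n$-plane $D$.
\end{enumerate}
When they hold, $D$ can be taken to be the span of $x$ and its first derivatives at any one point.
\end{theorem}
\begin{proof}
The implication $1\Rightarrow2$ is clear, $2\Rightarrow3$ follows from \eqref{eq.affine}, and $3\Rightarrow4$ is Lemma \ref{lem.oneside}.

\smallskip\noindent
$4\Rightarrow5$. Both maps have constant rank $n-1$, so their local images are submanifolds $X,Y\subset\mathbb PV$ of dimension $n-1$. The submanifold $\Lambda\subset X\times Y$ has dimension $2n-2$, so it is open. After shrinking, every line of $X$ is therefore orthogonal to every line of $Y$. The linear spans of $X$ and $Y$ are mutually orthogonal and have dimension at least $n$. Hence both have dimension $n$.

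\smallskip\noindent
$5\Rightarrow1$. Clearly $\E\subset\E_D$. By Lemma \ref{lem.oneside}, $\ell$ is a submersion into $\mathbb PD$, and its differential has kernel $S^2\ell^0$. So each $u\in D$ equals, modulo $\ell$, the derivative $\dot x$ along some $Q\in T_L\E$. If also $u\in L$, then $Qv=0$ by \eqref{eq.dot}, and hence $u\in\ell$. Thus $L\cap D=\ell$. So $L$ is a regular point of $\E_D$, and the two hypersurfaces coincide near $L$.
\end{proof}

\begin{remark}
Suppose that only $\ell$ has rank $n-1$. Then its fibres are open in the prolongations $\ell^{(1)}$, and $\E$ is locally the set of Lagrangian planes meeting an $(n-1)$-dimensional submanifold of $\mathbb PV$. Conversely, if $\E$ contains a neighbourhood of $L$ in $\ell^{(1)}$, the last condition of Lemma \ref{lem.oneside} holds. So in rank $2$ the Lagrangian Chow transforms are locally characterized by imposing condition $3$ on just one of the two families of characteristics.
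\end{remark}

\subsection{Hyperplane sections of rank at most $2$}

\begin{theorem}\label{th.two}
A hyperplane section of rank at most $2$ is of the form $\E_D$. In the real case, $D$ is real if the section is hyperbolic. Otherwise $D\subset V\otimes\mathbb C$ and $\overline D=D^\perp$.
\end{theorem}
\begin{proof}
Let the rank be $2$. If the metric splits over the ground field at a point of $\E^\circ$, apply Theorem \ref{th.dec} and Lemma \ref{lem.irr}. If it is semidefinite, apply them to the complexification near a real point. At real points $\ell'=\overline\ell$, and so $D^\perp=\overline D$.

\smallskip\noindent
Let the rank be $1$. Locally on $\E^\circ$ we have $g=\pm v\otimes v$; put $\ell_L=W_L$. For $Q\in S^2\ell^0$ and $Q'\in T_L\E$,
$$
\pm2Q'(\partial_Qv,v)=d^2F(Q,Q')=\pm2Q(\partial_{Q'}v,v)=0 .
$$
Hence $\partial_Qv\vee v\in\langle g\rangle$, i.e.\ $\partial_Qv\in\langle v\rangle$. Together with \eqref{eq.dot}, this shows that the differential of $\ell$ has kernel $S^2\ell^0$ and rank $n-1$. Its fibres are thus open in the prolongations $\ell_L^{(1)}$. Since $F$ is a polynomial, $\ell_L^{(1)}\subset\E_\Omega$.

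Take $L,L'\in\E^\circ$ and $x\in\ell_{L'}$. We claim that $\omega(x,\ell_L)=0$. This is clear if $x\in L$. Otherwise $H=L\cap x^\perp$ is a hyperplane of $L$, and the line $H^{(1)}$ contains two distinct points of $\E_\Omega$, namely $L$ and $H+\langle x\rangle$. So this line lies in $\E_\Omega$. Then $g$ vanishes on $H^0$, which means $\ell_L\subset H\subset x^\perp$.

The span $D$ of all the lines $\ell_L$ is therefore isotropic. Its dimension is at least $n$, because $\ell$ has rank $n-1$. So $D$ is Lagrangian and $\E^\circ\subset\E_D$. Lemma \ref{lem.irr} gives $\E_\Omega=\E_D$.
\end{proof}

\section{Hyperplane sections with degenerate conformal metric}\label{sec.deg}

In this section $\E=\E_\Omega$ has rank $k\ge3$.

\subsection{The metric along a characteristic line}

Put $R_\zeta=\partial_{\zeta^2}g$, so that $R_\zeta(\chi,\eta)=d^2F(\zeta^2,\chi\vee\eta)$. From \eqref{eq.affine} and its derivative with respect to $\zeta$ we get
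\begin{equation}\label{eq.pencil}
g_t:=g(P+t\zeta^2)=g+tR_\zeta,\qquad R_\zeta\,\zeta=0 .
\end{equation}
Let $\mathcal N$ be the set of pairs $(L,\zeta)$ with $L\in\E^\circ$, $\zeta\in L^*$, $g(\zeta,\zeta)=0$ and $g\zeta\ne0$. For such a pair the whole line $P+t\zeta^2$ lies in $\E$.

\begin{definition}
A pair $(L,\zeta)\in\mathcal N$ is \textbf{stationary} if $R_\zeta\eta\in\langle g\zeta\rangle$ for all $\eta\in\Ker g$. Equivalently, $R_\zeta(\chi,\eta)=0$ whenever $\eta\in\Ker g$ and $g(\zeta,\chi)=0$.
\end{definition}
This notion does not depend on the chart. Translations and linear changes of $P$ clearly preserve it, so we may take $L=L_0$ and replace $e^i$ by $e^i+S^{ij}e_j$, with $S$ symmetric. The new polynomial is $\det(1+SP)\,F\big(P(1+SP)^{-1}\big)$. It has the same linear part, and its quadratic part is increased by $\tr(SP)\tr(gP)-\tr(gPSP)$. Hence, for all $\zeta,\chi$ and all $\eta\in\Ker g$,
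\begin{equation}\label{eq.change}
R_\zeta(\chi,\eta)\longmapsto R_\zeta(\chi,\eta)+S(\chi,\eta)\,g(\zeta,\zeta)-S(\zeta,\eta)\,g(\zeta,\chi).
\end{equation}

The next lemma rests on a classical property of singular pencils of quadratic forms.

\begin{lemma}\label{lem.pencil}
Let $(L,\zeta)\in\mathcal N$. Let $I_\zeta\subset L^*$ be spanned by $\zeta$ and by the kernels of those $g_t$ which have rank $k$. Then $I_\zeta$ is isotropic for every $g_t$, and $R_\zeta(\Ker g)\subset g(I_\zeta)$. In particular, if the pair is not stationary, then $\dim(I_\zeta/\Ker g)\ge2$.
\end{lemma}
\begin{proof}
Since the line lies in $\E$, the rank of $g_t$ is at most $k$. It equals $k$ for all but finitely many $t$, and for these values $\Ker g_t$ depends smoothly on $t$.

Let $\eta_s\in\Ker g_s$ and $\eta_t\in\Ker g_t$ with $s\ne t$. Both $g_s$ and $g_t$ vanish on $(\eta_s,\eta_t)$, hence so do $g$ and $R_\zeta$. By continuity this also holds for $s=t$. By \eqref{eq.pencil}, $g$ and $R_\zeta$ vanish on $(\zeta,\eta_t)$ and on $(\zeta,\zeta)$. So $I_\zeta$ is isotropic.

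Differentiating $g_t\eta_t=0$ at $t=0$ gives $R_\zeta\eta_0=-g\dot\eta_0$, with $\dot\eta_0\in I_\zeta$. If $I_\zeta=\langle\zeta\rangle+\Ker g$, the pair is therefore stationary.
\end{proof}

\subsection{Description of cylinders in terms of their characteristics}

\begin{lemma}\label{lem.normal}
Suppose that all complex pairs $(L,\zeta)\in\mathcal N$ over a point $L$ are stationary. Then in some chart centred at $L$ we have $R_\zeta\eta=0$ at $L$, for all $\zeta\in L^*$ and all $\eta\in\Ker g$. If $\Omega$ and $L$ are real, the chart can be taken real.
\end{lemma}
\begin{proof}
Choose complex coordinates in which $q(\zeta):=g(\zeta,\zeta)=\zeta_1^2+\dots+\zeta_k^2$. This polynomial is irreducible, as $k\ge3$. Fix $\eta\in\Ker g$, and let $\varphi_i(\zeta)$ be the components of $R_\zeta\eta$; they are quadratic in $\zeta$. By hypothesis, modulo $q$,
$$
\varphi_i\zeta_j\equiv\varphi_j\zeta_i\quad(i,j\le k),\qquad\varphi_j\equiv0\quad(j>k).
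$$
Take $i=1$, $j=2$ and set $\zeta_1=0$. Then $\zeta_2^2+\dots+\zeta_k^2$ divides $\varphi_1\zeta_2$, and it is coprime to $\zeta_2$ because $k\ge3$. Hence $\varphi_1\equiv\sigma\zeta_1$ modulo $q$, for a linear form $\sigma$. It follows that $\varphi_j\equiv\sigma\zeta_j$ for all $j\le k$. So there is a linear form $u$ with
$$
R_\zeta(\chi,\eta)=\sigma(\zeta)\,g(\zeta,\chi)+q(\zeta)\,u(\chi).
$$
Putting $\chi=\zeta$ and using \eqref{eq.pencil} gives $u=-\sigma$.

The form $\sigma=\sigma_\eta$ is uniquely determined. So it is linear in $\eta$, and it is real for real data. Putting $\chi=\eta'\in\Ker g$ shows that $\sigma_\eta(\eta')=\sigma_{\eta'}(\eta)$. Hence there is a symmetric $S$ with $S(\cdot,\eta)=\sigma_\eta$ for all $\eta\in\Ker g$. Now apply \eqref{eq.change}.
\end{proof}

\begin{theorem}\label{th.cyl}
For a real or complex hyperplane section of rank $k\ge3$, the following conditions are equivalent:
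\begin{enumerate}
\item it is a cylinder over $k$ variables;
\item some non-empty open set of real pairs, or of complex pairs, of $\mathcal N$ consists of stationary pairs;
\item all complex pairs of $\mathcal N$ are stationary.
\end{enumerate}
\end{theorem}
\begin{proof}
$1\Rightarrow2$. In the chart of the definition, $\Ker g=\langle e^{k+1},\dots,e^n\rangle$ on $\E^\circ$, and $R_\zeta$ annihilates this space.

\smallskip\noindent
$2\Rightarrow3$. Over $\mathbb C$, the manifold $\mathcal N$ fibres over the connected manifold $\E^\circ$, and its fibre is the smooth part of an irreducible quadric. So $\mathcal N$ is a smooth irreducible variety, in which the given open set is Zariski dense. Stationarity is a closed algebraic condition.

\smallskip\noindent
$3\Rightarrow1$. Take $L\in\E^\circ$, real if $\Omega$ is real, and use the chart of Lemma \ref{lem.normal}. We now compute over $\mathbb C$. Write $F=F_1+F_2+\cdots$ in homogeneous components, and put
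$$
g_0=g(0),\qquad J=\Ker g_0,\qquad T=\Ker F_1 .
$$
It suffices to prove that $\partial_{\chi\vee\eta}F=0$ for all $\chi\in L^*$ and $\eta\in J$. Suppose not, and let $d$ be the least degree for which some $\partial_{\chi\vee\eta}F_d$ is non-zero. By the choice of the chart, $d\ge3$.

For $\eta\in J$ we have $g(P)\eta=O(|P|^{d-1})$. On $\E$, near $0$, the rank of $g$ is constant. Inverting a $k\times k$ block of $g$, we find
$$
\eta(P)\in\Ker g(P),\qquad\eta(P)=\eta+O(|P|^{d-1}).
$$
Let $Q\in T$, let $(L,\zeta)\in\mathcal N$, and let $g_0(\zeta,\chi)=0$. Choose a curve $P(s)=sQ+O(s^2)$ in $\E$. Extend $\zeta$ and $\chi$ along it so that $g(\zeta,\zeta)=g(\zeta,\chi)=0$ still hold; this is possible because $g_0\zeta\neq0$. By stationarity,
$$
0=d^2F_{P(s)}\big(\zeta(s)^2,\chi(s)\vee\eta(P(s))\big)=s^{d-2}\,d^2(F_d)_Q(\zeta^2,\chi\vee\eta)+O(s^{d-1}).
$$
Let $\Phi$ be the symmetric $d$-linear form of $F_d$. Polarizing in $Q$, we obtain
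\begin{equation}\label{eq.polar}
\Phi(Q_1,\dots,Q_{d-2},\zeta^2,\chi\vee\eta)=0\qquad\text{for all }Q_i\in T .
\end{equation}
Since $d\ge3$, we may take $Q_{d-2}=\xi^2$, where $\xi$ is characteristic and $g_0\xi$, $g_0\zeta$ are independent. The left side of \eqref{eq.polar} is then symmetric in $\xi$ and $\zeta$. So it vanishes both when $g_0(\zeta,\chi)=0$ and when $g_0(\xi,\chi)=0$. These two hyperplanes span $L^*$, so it vanishes for every $\chi$. By continuity this holds for all characteristic $\xi$ and $\zeta$.

The squares of characteristic covectors span $T$, since a quadratic form vanishing on the quadric $g_0=0$ is a multiple of $g_0$. We conclude that every $\partial_{\chi\vee\eta}F_d$ vanishes on $T$, and so is divisible by $F_1$. But this polynomial is homogeneous of degree $d-1\ge2$ and satisfies \eqref{eq.affine}. By Lemma \ref{lem.irr} it is zero, contrary to the choice of $d$.
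\end{proof}

\begin{theorem}\label{th.hyp}
A hyperbolic hyperplane section of rank $k\ge3$ is a cylinder over $k$ variables. So is any hyperplane section of rank $k=3$.
\end{theorem}
\begin{proof}
In the first case, on some non-empty open set of real points of $\E^\circ$, the form induced by $g$ on $L^*/\Ker g$ is Lorentzian. It has real isotropic lines but no real isotropic planes. In the second case this form has no complex isotropic planes. By Lemma \ref{lem.pencil}, condition $2$ of Theorem \ref{th.cyl} holds in both cases.
\end{proof}

\section{Hyperplane sections of rank $4$}\label{sec.four}

\subsection{Hypersurfaces $\E_K$ associated with an isotropic subspace $K\subset V\oplus V$}

On $V\oplus V$ consider the nondegenerate symmetric form
$$
\beta(x,y)=\omega(x_1,y_2)-\omega(x_2,y_1).
$$
For each Lagrangian $L$, the subspace $L\oplus L$ is maximal isotropic. Given another $2n$-dimensional isotropic subspace $K$, put
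$$
\E_K=\{L\in\mathcal L(V)\mid(L\oplus L)\cap K\ne0\}.
$$
If $L_\infty\notin\E_K$, then $K$ is a graph over $L_0\oplus L_0$. Isotropy gives
$$
K=\{(v_1+B^Tv_1+Cv_2,\ v_2+Bv_2-Av_1)\},
$$
with $A$ and $C$ skew. Then $(L_P\oplus L_P)\cap K$ is the kernel of the matrix in \eqref{eq.pf}, so \eqref{eq.pf} is the equation of $\E_K$. For $A=C=0$ we recover $\E_D$.

The Pfaffian is the top coefficient of the exponential of a $2$-form, and the coefficients of $\exp(\sum p_{ij}\,\alpha^i\wedge\gamma^j)$ are the minors of $P$, up to sign. So \eqref{eq.pf} is a linear combination of minors. Its differential vanishes where the kernel has dimension greater than $2$. Where the kernel is a plane $\langle z,y\rangle$, the differential is a non-zero multiple of $\dot P(z_1,y_2)-\dot P(z_2,y_1)$. There the metric is
\begin{equation}\label{eq.gzy}
g=z_1\vee y_2-z_2\vee y_1,
\end{equation}
which has rank at most $4$. The rest of the section proves the converse.

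\begin{theorem}\label{th.four}
Let $\E=\E_\Omega$ have rank $4$. In the real case, assume that the signature $(2,2)$ occurs. If $\E$ is not a cylinder over $4$ variables, then $F$ is a multiple of the Pfaffian \eqref{eq.pf} in a suitable chart, with $A,B,C$ defined over the ground field.
\end{theorem}

\subsection{A family of planes whose prolongations lie in $\E$}

We assume the hypotheses of Theorem \ref{th.four}. By Theorem \ref{th.cyl}, there is a non-stationary pair $(L_*,\zeta_*)$ at which the metric is split. We work near this pair.

The maximal $g$-isotropic subspaces of $L^*$ have dimension $n-2$. They are the annihilators $N^0$ of certain planes $N\subset W_L$, and they form two one-parameter families. Each characteristic $\zeta\notin\Ker g$ lies in exactly one member of each family. Let $\mathcal Y$ be the manifold of such pairs $(L,N)$; its dimension is $\dim\E+1=\binom{n+1}2$.

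By Lemma \ref{lem.pencil}, $I_{\zeta_*}=N_*^0$ with $(L_*,N_*)\in\mathcal Y$. We replace $\mathcal Y$ by a small neighbourhood of this point.

\begin{proposition}\label{prop.Z}
For every $(L,N)\in\mathcal Y$ we have $N^{(1)}\subset\E$, and $N^0$ contains some $\zeta$ with $(L,\zeta)$ non-stationary. The map $(L,N)\mapsto N$ is a submersion onto a $(2n-1)$-dimensional manifold $Z$ of planes.
\end{proposition}
\begin{proof}
Pairs near $(L_*,\zeta_*)$ are non-stationary. For them $I_\zeta=g^{-1}\langle g\zeta,R_\zeta\eta\rangle$, where $\eta\in\Ker g$ is a suitable local section, so $I_\zeta$ varies continuously. Consequently, if $(L,N)$ is close to $(L_*,N_*)$ and $\zeta\in N^0$ is close to $\zeta_*$, then $I_\zeta=N^0$.

By Lemma \ref{lem.pencil}, $N^0$ is then isotropic for every $g_t$. So $(L_{P+t\zeta^2},N)\in\mathcal Y$ for small $t$, and the argument can be repeated at this new point. Choose $\zeta_1,\dots,\zeta_s\in N^0$ close to $\zeta_*$ whose squares form a basis of $S^2N^0$. We obtain $P+\sum t_i\zeta_i^2\in\E$ for all small $t_i$. Hence $N^{(1)}\subset\E$.

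The fibres of the map are thus open in the prolongations $N^{(1)}$. By \eqref{eq.dot}, the kernel of its differential is exactly $S^2N^0$. Its rank is therefore $\binom{n+1}2-\binom{n-1}2=2n-1$.
\end{proof}

\noindent
Let $\widehat Z\subset V\oplus V$ be the manifold of bases $z=(z_1,z_2)$ of the planes of $Z$. It has dimension $2n+3$, and it is invariant under $GL_2$ acting on the two components. Put $T=T\widehat Z$, and let $\Delta$ be the $\beta$-orthogonal of $T$; it has rank $2n-3$.

If $(L,N)\in\mathcal Y$ and $z$ is a basis of $N$, then $g$ vanishes on $N^0$. So $g$ has the form \eqref{eq.gzy} for some $y=y(L)\in L\oplus L$, which we choose smoothly. The vectors $z_1,z_2,y_1,y_2$ form a basis of $W_L$.

\begin{lemma}\label{lem.Delta}
Fix $z$, and let $L$ vary in $N^{(1)}$ with $(L,N)\in\mathcal Y$. The vectors $\lambda y(L)+\mu z$ lie in $\Delta_z$ and fill a set with non-empty interior. In particular, $\Delta$ is isotropic and $\Delta\subset T$.
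\end{lemma}
\begin{proof}
Since $\beta(z,z)=0$ on $\widehat Z$, we have $z\in\Delta_z$. Any $\dot z\in T_z$ is induced by a variation of $(L,z)$ with $\dot P\in T_L\E$. By \eqref{eq.dot} and \eqref{eq.gzy}, $\beta(\dot z,y)=-dF(\dot P)=0$. So $y\in\Delta_z$.

Consider the map $(L,\lambda,\mu)\mapsto\lambda y(L)+\mu z$ at a point with $\lambda\ne0$. A vector in the kernel of its differential is determined by its component $\dot P\in S^2N^0$. By \eqref{eq.dot}, this component also annihilates $y_1$ and $y_2$, so it lies in $S^2W_L^0$. The rank is therefore at least
$$
\tbinom{n-1}2+2-\tbinom{n-3}2=2n-3=\dim\Delta_z .
$$
All the vectors $\lambda y(L)+\mu z$ lie in $L\oplus L$, so they are null. Hence $\Delta_z$ is isotropic.
\end{proof}

\subsection{Reconstruction of $K$}

The form $\beta$ is nondegenerate on the bundle $T/\Delta$, which has rank $6$. Let $\nabla$ be the ordinary derivative in $V\oplus V$. For sections $X$ of $\Delta$ and $u,u'$ of $T$, the expression
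$$
\II_X(u,u')=\beta(\nabla_uX,u')=-\beta(X,\nabla_uu')
$$
is tensorial and symmetric in $u,u'$. As $\Delta$ is isotropic, $\II_X(u,Y)=-\II_Y(u,X)$ for $X,Y\in\Delta$.

On $\Delta$, the tensor $\II_X(Y,Y')$ is thus symmetric in $(Y,Y')$ and skew in $(X,Y')$, so it vanishes. Hence $\nabla_XY\in T$, and we can define
$$
b(X,Y)=\nabla_XY\bmod\Delta\ \in T/\Delta,\qquad\beta(b(X,Y),u)=\II_Y(X,u).
$$
This is a skew-symmetric tensor. In particular, $\nabla_XX\in\Delta$ and $[X,Y]\equiv2b(X,Y)$ modulo $\Delta$. We shall use twice the identity
\begin{equation}\label{eq.flat}
\nabla_X\nabla_YX-\nabla_Y\nabla_XX=\nabla_{[X,Y]}X .
\end{equation}

For $a\in\mathfrak{sl}_2$ the field $z\mapsto az$ is tangent to $\widehat Z$, and
\begin{equation}\label{eq.a}
\beta(b(X,Y),az)=-\beta(Y,aX).
\end{equation}
Take $X=y(L)$, and let $Y\in\Delta_z$ be the derivative of $y$ along $Q\in S^2N^0$. By \eqref{eq.dot},
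$$
\beta(Y,ay)=a_{12}Q(y_2,y_2)+(a_{11}-a_{22})Q(y_1,y_2)-a_{21}Q(y_1,y_1).
$$
The three values of $Q$ appearing here are arbitrary. Therefore
\begin{equation}\label{eq.pair}
\text{for }0\ne a\in\mathfrak{sl}_2,\text{ the vector }az\text{ is not orthogonal to }b(y,\Delta).
\end{equation}
In particular, $\dim b(y,\Delta)\ge3$ and $\mathfrak{sl}_2z\cap\Delta_z=0$.

\begin{lemma}\label{lem.iso}
At every point, the values of $b$ span an isotropic subspace of $T/\Delta$.
\end{lemma}
\begin{proof}
Pair \eqref{eq.flat} with a section $Y'$ of $\Delta$. The first term gives $\beta(b(X,Y),b(X,Y'))$ and the second gives $0$. The right side gives
$$
\II_X(Y',[X,Y])=-2\beta(b(X,Y),b(X,Y')).
$$
So $\beta(b(X,Y),b(X,Y'))=0$. It follows that
$$
\phi(X,Y,X',Y')=\beta(b(X,Y),b(X',Y'))
$$
is an alternating $4$-form. We must show that it vanishes.

Suppose that $\phi(X_1,X_2,X_3,X_4)\ne0$ at $z$. The six vectors $b(X_i,X_j)$, $i<j$, then have a nondegenerate Gram matrix, so they form a basis of $T/\Delta$. Let $\Delta_0\subset\Delta_z$ be defined by the four equations $\phi(X,X_i,X_j,X_l)=0$; its dimension is $2n-7$. For $X\in\Delta_0$ we get $b(X,X_i)=0$. Then $\phi(X,Y,X_i,X_j)=-\phi(X,X_i,Y,X_j)=0$, and so $b(X,Y)=0$ for every $Y\in\Delta_z$.

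By \eqref{eq.a} and the isotropy of $\Delta$, we now have $\beta(Y,aX)=0$ for all $a\in\mathfrak{gl}_2$, $X\in\Delta_0$ and $Y\in\Delta_z$. This says that both components of $X$ are $\omega$-orthogonal to both components of $Y$. Let $\Pi\subset V$ be the span of the components of all elements of $\Delta_z$. By Lemma \ref{lem.Delta}, $\Pi\subset N^\perp$. Hence
$$
\Delta_0\oplus\mathfrak{sl}_2z\subset\Pi^\perp\oplus\Pi^\perp .
$$
So $2n-4\le2\dim\Pi^\perp$, that is, $\dim\Pi\le n+2$.

On the other hand, take $L$ with $(L,N)\in\mathcal Y$, and a non-stationary $\zeta\in N^0$. The space $\Pi$ contains $W_{L'}$ for all $L'\in N^{(1)}$ near $L$. It also contains the derivatives of $y_1$ along $Q\in S^2N^0$. Modulo $L$ these are the covectors $Qy_1$, which fill $N^0$. So the image of $\Pi$ in $V/L$ has dimension at least $n-2$.

Next, choose $\chi$ with $g(\zeta,\chi)=0$ and $R_\zeta\chi\notin W_L$; it exists by non-stationarity. The vector $g_t\chi=g\chi+tR_\zeta\chi$ belongs to the support at $P+t\zeta^2$. It is annihilated by $\zeta$, so it also belongs to $L$. Thus $\Pi\cap L$ contains $W_L$ and $R_\zeta\chi$, and has dimension at least $5$. This gives $\dim\Pi\ge n+3$, a contradiction.
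\end{proof}

\noindent
By Lemma \ref{lem.iso} and \eqref{eq.pair}, the values of $b$ span a subspace of dimension exactly $3$. This subspace equals $b(X,\Delta)$ for $X=y$, and hence for generic $X\in\Delta_z$. Let $K_z\subset T_z$ be its preimage. It is a maximal isotropic subspace of $V\oplus V$, depends smoothly on $z$, and contains $z$ and $y$.

\begin{lemma}\label{lem.K}
The manifold $\widehat Z$ contains a neighbourhood of $z$ in $K_z$.
\end{lemma}
\begin{proof}
For $X\in\Delta$ and sections $u,u'$ of $K$, put $c_X(u,u')=\beta(\nabla_Xu,u')$. This is a skew-symmetric tensor. Since $\nabla_X\Delta\subset K$, both $c_X$ and $\II_X$ descend to forms on $K/\Delta$. Pairing \eqref{eq.flat} with $u\in K$, the second term drops out, and we get
$$
-c_X(b(X,Y),u)=2\,\II_X(b(X,Y),u).
$$
For generic $X$ this means that $c_X=-2\,\II_X$ on $K/\Delta$. One side is skew and the other is symmetric, so $c_X=0$. By linearity, $c_X=0$ for all $X\in\Delta$. As $K$ is its own orthogonal, $\nabla_XK\subset K$.

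So the map $z\mapsto K_z$ is annihilated by the sections of $\Delta$, hence also by their brackets. Together these span $K$.

Now fix $z$ and a small $u\in K_z$. Projecting $u$ to each nearby $K_{z'}$, along a fixed complement, defines a vector field on $\widehat Z$ with values in $K$. Along its integral curve through $z$, the space $K_{z'}$ is constant, so the field equals $u$. Thus $z+u\in\widehat Z$. Finally, $z+K_z=K_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.four}]
Fix $(L,N)\in\mathcal Y$ and a basis $z$ of $N$, and put $K=K_z$. We first show that
\begin{equation}\label{eq.cap}
K\cap(L\oplus L)=\langle z,y\rangle .
\end{equation}
Let $\dot z\in T_z\cap(L\oplus L)$, and lift it to a variation $(\dot P,\dot z)$ of the pair $(L,z)$. By \eqref{eq.dot}, $\dot P\in S^2N^0$. So $(\dot P,0)$ is also such a variation, and hence so is $(0,\dot z)$. For fixed $L$ the admissible $z$ depend on $1+4$ parameters, which gives $\dim T_z\cap(L\oplus L)\le5$. This space is therefore $\mathfrak{sl}_2z\oplus\langle z,y\rangle$. By \eqref{eq.pair}, $K\cap\mathfrak{sl}_2z=0$, and \eqref{eq.cap} follows.

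The parity of the dimension of the intersection of two maximal isotropic subspaces does not change under deformation. So if $L'\in\E_K$ is close to $L$, then $K\cap(L'\oplus L')$ is a plane close to $\langle z,y\rangle$. By Lemma \ref{lem.K}, this plane contains a point of $\widehat Z$. By Proposition \ref{prop.Z}, $L'\in\E$. Thus $\E_K\subset\E$ near $L$.

In particular $\E_K\ne\mathcal L(V)$, so there is a chart containing $L$ with $L_\infty\notin\E_K$. By \eqref{eq.cap} and \eqref{eq.gzy}, $L$ is a regular point of the corresponding Pfaffian. So $\E_K$ and $\E$ coincide near $L$. By Lemma \ref{lem.irr}, their equations are proportional.
\end{proof}

\section{Second order PDEs and MAEs with degenerate conformal metric}\label{sec.pde}

\subsection{From the fibres to the equation}

We apply the previous sections with $V=\mathcal C_m$ and $\E=\mathcal E_m$. Note that $\mathcal E\to M$ is a submersion wherever $g\ne0$.

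\medskip
\begin{proof}[Proof of Theorem \ref{th.A}]
Let $k\le2$. By Theorem \ref{th.two}, each fibre is $\E_D$ for a real $D$. Near a point of $\mathcal E$ where $g$ has rank $k$ and is hyperbolic, a factor $\ell$ of the metric can be chosen smoothly. We may take for $D$ the $n$-dimensional span of a generator of $\ell$ and of its first derivatives along the fibre. Evaluating along a local section of $\mathcal E\to M$ gives a smooth distribution $\mathcal D$.

Let $k\ge3$. By Theorem \ref{th.hyp}, each fibre is a cylinder over $k$ variables. By Lemma \ref{lem.vertex}, its vertex $\mathcal U_m$ is unique, and $\mathcal U_m^\perp$ is spanned by the supports. This span has constant dimension $n+k$. Locally it is generated by the supports along finitely many smooth sections of $\mathcal E\to M$, so $\mathcal U$ is smooth.

Finally, suppose that the supports span $\mathcal C_m$. Since $k<n$, Lemma \ref{lem.vertex} excludes $k\ge3$. So $\mathcal E_m=\E_D$ and $D+D^\perp=\mathcal C_m$. Then $D$ is symplectic, and $n=2r$. In a symplectic basis with $D=\langle e_i,e^i\mid i\le r\rangle$, the condition $L_P\cap D\ne0$ reads $\det\|p_{i,r+j}\|=0$.
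\end{proof}

\begin{proof}[Proof of Theorem \ref{th.B}]
Part $1$ is Theorem \ref{th.two}, read in a real chart with $L_\infty\notin\E$; there the condition $\overline D=D^\perp$ says that $B$ is Hermitian. Part $2$ is contained in Theorem \ref{th.hyp}.

In part $3$, sufficiency follows from \eqref{eq.gzy}. For necessity, by parts $1$ and $2$ we may assume $k=4$. If $\E$ is not a cylinder over $4$ variables, then by Theorem \ref{th.cyl} neither is its complexification. Apply Theorem \ref{th.four} over $\mathbb R$ if the signature $(2,2)$ occurs, and over $\mathbb C$ otherwise. In the latter case the chart can still be taken real, because the conditions imposed on $L_\infty$ are Zariski open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.C}]
Apply Theorems \ref{th.leg} and \ref{th.dec} to the fibres. If one of the conditions holds, the span of a generator of $\ell$ and of its derivatives along the fibre is smooth on $\mathcal E$ and locally constant on the fibres. So it locally defines a distribution $\mathcal D$ on $M$ with $\mathcal E\subset\mathcal E_{\mathcal D}$. The points of $\mathcal E$ are regular points of $\mathcal E_{\mathcal D}$, so the two equations locally coincide.
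\end{proof}

\noindent
In particular, the description of intermediate integrals and the generalized Monge method of \cite[\S7]{AAMP} are available for every hyperbolic MAE whose fibres have constant rank at most $2$.

\subsection{Examples}

\begin{example}\label{ex.signature}
Let $4\le k<n$ and $\varepsilon_a=\pm1$. Consider the MAE
$$
p_{13}+p_{24}+p_{15}p_{23}-p_{13}p_{25}+\sum_{a=6}^{k+1}\varepsilon_ap_{aa}=0 .
$$
Its metric is
$$
g=e_1\vee\big((1-p_{25})e_3+p_{23}e_5\big)+e_2\vee(e_4+p_{15}e_3-p_{13}e_5)+\sum_{a=6}^{k+1}\varepsilon_a\,e_a\otimes e_a .
$$
The rank is $k$, and by choosing the signs we obtain at $P=0$ any signature $(p,q)$ with $p,q\ge2$ and $p+q=k$. At $P=0$ take $\zeta=e^2+e^3$ and $\eta=e^5\in\Ker g$. Then
$$
g(\zeta,\zeta)=0,\qquad g\zeta=\tfrac12(e_1+e_4),\qquad R_\zeta\eta=\tfrac12e_1 ,
$$
so the pair is not stationary. By Theorem \ref{th.cyl}, the equation is not a cylinder over $k$ variables. It is not of Goursat type, since $k>2$. Thus, among indefinite signatures, the alternative of Theorem \ref{th.A} holds exactly for the hyperbolic ones. For $k=4$ the example also shows that the Pfaffians cannot be omitted from Theorem \ref{th.B}.
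\end{example}

\begin{example}\label{ex.nonMA}
Let $2\le k<n$, and consider
$$
F=p_{12}+\sum_{j>k}p_{1j}^2+\sum_{a=3}^kp_{aa}=0 .
$$
The metric $e_1\vee(e_2+2\sum_{j>k}p_{1j}e_j)+\sum_{a=3}^k e_a\otimes e_a$ has signature $(k-1,1)$ everywhere. The polynomial $F$ is irreducible and is not affine in the direction $(e^1+e^n)^2$. So the equation is not a MAE, even locally, and in particular it is not of Goursat type.

Nor is it a cylinder over fewer than $n$ variables, because its supports span $V$. Indeed, the support at $P=0$ is $\langle e_1,\dots,e_k\rangle$. Varying $p_{11}$ and the $p_{2j}$, $j\ge2$, adds $L_\infty$, and varying the $p_{1j}$, $j>k$, adds the remaining $e_j$. For $k=2$ this shows that condition (a) alone does not characterize Goursat's equations, for any $n\ge3$.
\end{example}

\begin{example}
The assumption $\ell\ne\ell'$ in Theorem \ref{th.C} is necessary. Let $X\subset\mathbb PV$ be an $(n-1)$-dimensional submanifold which is nowhere linear and whose cone is Lagrangian. Consider the Lagrangian planes containing some line $\ell=\langle x\rangle\in X$. Near a plane which meets the tangent space of the cone only in $\ell$, they form a hypersurface. By \eqref{eq.dot}, $\dot P(x,x)=\omega(x,\dot x)=0$ on it, so its metric is $x\otimes x$. Conditions $3$ and $4$ hold. But the hypersurface is not of the form $\E_D$, since otherwise $X$ would be open in $\mathbb PD$.
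\end{example}

\begin{thebibliography}{99}

\bibitem{AAMP} D.~V.~Alekseevsky, R.~Alonso-Blanco, G.~Manno, F.~Pugliese, \emph{Contact geometry of multidimensional Monge-Amp\`ere equations: characteristics, intermediate integrals and solutions}, Ann. Inst. Fourier \textbf{62} (2012), 497--524. Section numbers refer to arXiv:1003.5177.

\bibitem{AGMM} D.~V.~Alekseevsky, J.~Gutt, G.~Manno, G.~Moreno, \emph{Lowest degree invariant 2nd order PDEs over rational homogeneous contact manifolds}, arXiv:1606.02633.

\bibitem{Boillat} G.~Boillat, \emph{Sur l'\'equation g\'en\'erale de Monge-Amp\`ere \`a plusieurs variables}, C. R. Acad. Sci. Paris S\'er. I \textbf{313} (1991), 805--808.

\bibitem{DF} B.~Doubrov, E.~V.~Ferapontov, \emph{On the integrability of symplectic Monge-Amp\`ere equations}, arXiv:0910.3407.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, A.~V.~Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

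\bibitem{Goursat} E.~Goursat, \emph{Sur les \'equations du second ordre \`a $n$ variables analogues \`a l'\'equation de Monge-Amp\`ere}, Bull. Soc. Math. France \textbf{27} (1899), 1--34.

\bibitem{GMM1} J.~Gutt, G.~Manno, G.~Moreno, \emph{Completely exceptional $2^{nd}$ order PDEs via conformal geometry and BGG resolution}, arXiv:1604.08361.

\bibitem{GMM2} J.~Gutt, G.~Manno, G.~Moreno, \emph{Geometry of Lagrangian Grassmannians and nonlinear PDEs}, arXiv:1805.04294.

\bibitem{GMMS} J.~Gutt, G.~Manno, G.~Moreno, R.~\'Smiech, \emph{The moment map on the space of symplectic 3D Monge-Amp\`ere equations}, arXiv:2105.06675.

\bibitem{KS} B.~G.~Konopelchenko, W.~K.~Schief, \emph{On an integrable multi-dimensionally consistent $2n+2n$-dimensional heavenly-type equation}, arXiv:1902.06045.

\bibitem{KLR} A.~Kushner, V.~Lychagin, V.~Rubtsov, \emph{Contact Geometry and Nonlinear Differential Equations}, Cambridge University Press, 2007.

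\bibitem{Pratt} E.~Pratt, \emph{Conormal rank of subvarieties of Grassmannians}, arXiv:2609.24694.

\end{thebibliography}

\end{document}
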